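# Black strings in the Einstein-SU(2) Skyrme model: existence, uniqueness and dynamical stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged BTZ black string of Astorino, Canfora, Lagos and Vera solves the (3+1)-dimensional Einstein-SU(2) Skyrme equations only when the Skyrme coupling λ vanishes. We remove this restriction: for every λ ≥ 0 and every horizon area above an explicit extremal value, their ansatz contains exactly one black string asymptotic to AdS₃×S¹. We then study the fully coupled linear perturbations. A sharp threshold in κK+λ|Λ| separates the theories in which all strings are unstable from those in which all large strings are stable. For the charged BTZ string we prove stability at every temperature if and only if κK ≥ 128/9. Below this value, the string of minimal winding has a single critical temperature.

## I. Introduction

The Skyrme model [1] describes pions and baryons through one SU(2)-valued field. Coupled to gravity, it gave some of the first black holes with hair [2]. Most of its gravitating solutions are known only numerically, so those that can be controlled analytically are of special interest.

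Astorino, Canfora, Lagos and Vera [3], building on [4], found two such solutions: a toroidal black hole, and a black string which is the product of a charged BTZ geometry and a circle. The string left two problems open. It exists only in the nonlinear sigma model, where the Skyrme term is absent. Also, its linearized equations could not be decoupled. Its stability was therefore assessed through thermodynamics, which indicated that there is no Gregory-Laflamme [5] instability.

Later work produced further sigma model strings [6,7], SU(N) Skyrme black holes and higher-dimensional branes [8], and bumpy horizons [9]. Perturbations have been studied for the related strings supported by a free scalar [10], where s-wave analyses found the neutral BTZ string to be stable [11]. Recently the spherical Canfora-Maeda black hole was shown to be radially unstable even when its heat capacity is positive [12]. In that problem the pion perturbation decouples from the metric. To our knowledge, neither problem for the string of [3] has been solved.

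Here we prove existence and uniqueness of the string for every Skyrme coupling. We also obtain sharp stability results, with no symmetry assumed of the perturbations and without decoupling them. In particular, for realistic pion couplings all strings of non-minimal winding have growing perturbations that vary along the string, contrary to the thermodynamic expectation.

We use the canonical energy of Hollands and Wald [13], the variational argument of Prabhu and Wald [14], and Koiso's Bochner identity [15]. The link between Euclidean negative modes and classical instability is familiar from [16]. Two of our instabilities are violations of the Breitenlohner-Freedman bound [17], one at infinity and one in the near-extremal throat, as in holographic superconductors [18].

Sections II and III describe the model and the ansatz. The solutions are constructed in Sec. IV and their stability is analyzed in Sec. V. Section VI contains the conclusions. Two elementary inequalities are proved in the Appendix.

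## II. The SU(2) Einstein-Skyrme system

With the normalization of [3], the action is

$$
S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,\Big[R-2\Lambda-\alpha\big(|dU|^2+\lambda|{\wedge^2}dU|^2\big)\Big],\qquad \alpha=\kappa K>0. \tag{1}
$$

Here $\kappa=8\pi G$ and $K=F_\pi^2/4$. If $e^i$ is the pullback of an orthonormal coframe of the unit sphere $SU(2)$, then $|dU|^2=\sum_i|e^i|^2$ and $|{\wedge^2}dU|^2=\sum_{i<j}|e^i\wedge e^j|^2$. We choose units in which $\Lambda=-1$, so that $\lambda$ stands for $\lambda|\Lambda|$, and we put

$$q=\alpha^{-1/2},\qquad \beta=\lambda/\alpha .$$

Let $\tau_k$ be $i$ times the Pauli matrices, and write $U=e^{\tau_2u}e^{\tau_1\chi}e^{\tau_3v}$. The metric of $SU(2)$ is then

$$d\chi^2+du^2+dv^2+2\sin2\chi\,du\,dv. \tag{2}$$

We denote $\alpha$ times this metric by $\langle\ ,\ \rangle$, and set $P_{\mu\nu}=\langle\partial_\mu U,\partial_\nu U\rangle$.

## III. Matter field and metric ansatz

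The ansatz of [3] can be written as

$$
u=\frac{b_1\theta}2,\quad v=\frac{b_2\phi}2,\quad\chi=0,\qquad ds^2=-a^2dt^2+d\rho^2+\alpha\Big(\frac{du^2}{x}+\frac{dv^2}{y}\Big), \tag{3}
$$

where $a,x,y$ are functions of $\rho$. The string direction $\phi$ has period $2\pi$, and the winding $b_2$ is a positive integer. We take $b_1>0$, and $\theta$ may have any period over which $U$ returns to $\pm U$. Orthonormal components along $t,\rho,\theta,\phi$ are labeled $0,1,2,3$.

The Skyrme equations hold identically for (3), and $U$ is a harmonic map [3]. The Einstein equations read

$$
R^\mu{}_\nu=-\delta^\mu_\nu+P^\mu{}_\nu+m\,\mathrm{diag}(-1,-1,1,1),\qquad P^\mu{}_\nu=\mathrm{diag}(0,0,x,y),\qquad m=\tfrac12\beta xy. \tag{4}
$$

Define

$$H_t=\frac{a'}a,\quad H_u=-\frac{x'}{2x},\quad H_v=-\frac{y'}{2y},\quad \eta=H_u+H_v,\quad\Theta=H_t+\eta,\quad r=\frac1{\sqrt{xy}},\quad V=ar.$$

Then (4) becomes

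$$
(VH_t)'=V(1+m),\qquad (VH_u)'=V(1-x-m),\qquad (VH_v)'=V(1-y-m), \tag{5}
$$

$$
2H_t\eta+2H_uH_v=E,\qquad E:=2-x-y-2m. \tag{6}
$$

Two consequences are

$$
(\eta/a)'=-(H_u^2+H_v^2)/a,\qquad \Theta'+\Theta^2=3-x-y-m. \tag{7}
$$

A *black string* is a solution on $\rho\ge0$ with a regular nondegenerate horizon at $\rho=0$ and with the local AdS₃×S¹ asymptotics

$$(H_t,H_u,H_v,x,y)\to\big(1/\sqrt2,\,1/\sqrt2,\,0,\,0,\,1\big). \tag{8}$$

The subscript $h$ denotes horizon values. The horizon area is proportional to $r_h$.

The limit (8) is a hyperbolic fixed point of (5), with exponents $-\sqrt2$ (twice), $-2\sqrt2$ and $(-1\pm\sqrt5)/\sqrt2$. By the stable manifold theorem, $r$ is comparable to $e^{\rho/\sqrt2}$ and the errors in (8) are $O(r^{-3/2})$. We normalize $t$ by $a/r\to1/\sqrt2$. The temperature is $T=a'(0)/2\pi$.

For $\lambda=0$, the string of [3] is

$$
y=1,\qquad x=r^{-2},\qquad a^2=f=\tfrac12(r^2-r_h^2)-\ln(r/r_h),\qquad d\rho=dr/\sqrt f, \tag{9}
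$$

with $r_h>1$. The horizon radius used in [3] is $R_+=b_1\sqrt\alpha\,r_h/2$.

## IV. Black string solutions

**Theorem 1.** *Let $\lambda\ge0$ and $r_e=\frac12(1+\sqrt{1+2\beta})$. A black string with given $r_h$ exists if and only if $r_h>r_e$, and it is unique. The function $y$ is nondecreasing, and it is constant only if $\lambda=0$. The temperature tends to zero as $r_h\to r_e$.*

Thus the Skyrme term makes the string circle larger at the horizon than at infinity.

### A. Existence

Take $a(0)=0$, $a'(0)=1$ and $H_u(0)=H_v(0)=0$, and rescale $t$ at the end. The integrated form of (5) is a contraction for $(a/\rho,x,y)$ near $\rho=0$. It gives a regular solution that depends continuously on $(x_h,y_h)$. By (5), the quantity $V^2(2H_t\eta+2H_uH_v-E)$ is constant. It vanishes at the horizon, so (6) holds.

Fix $r_h>r_e$ and vary $y_h\in[1/r_h,\infty)$, so that $y_h\ge x_h$. Since $[V(H_u-H_v)]'=V(y-x)$, we have $y\ge x$ and $H_u\ge H_v$ throughout. Consider the regions

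$$
\mathrm A=\{H_v>0,\ y+m<1\},\qquad \mathrm B=\{\eta<0\}\cup\{H_v<0,\ y>1\}.
$$

By (5) and (7), a solution cannot leave either region, and it cannot lie in both. The values of $y_h$ for which it enters A or B therefore form disjoint open sets. The first contains $y_h=1/r_h$, because $r_h>r_e$ then gives $y_h+m_h<1$. The second contains all $y_h>1$. Hence some $y_h\in(1/r_h,1]$ belongs to neither. We show that this solution is a black string.

It has $\eta\ge0$. If $VH_v$ were ever positive, it would be positive and increasing at some point, which would lie in A. So $H_v\le0$. If $y$ exceeded 1, then $H_v$ would become negative and the solution would enter B. Thus $y$ is nondecreasing, $x$ and $m$ are nonincreasing, and

$$x<y,\qquad 1-m_h\le y_h\le y\le1,\qquad m\le m_h=\beta/2r_h^2<1. \tag{10}$$

The lower bound on $y_h$ follows from $H_v\le0$ near the horizon.

Since $V$ increases and $x,y,m$ are bounded, (5) shows that the solution exists for all $\rho$. The functions $x,y,m$ converge. By (7) and (10), $\Theta$ tends to a positive limit $\Theta_\infty$, and by (5) each $H$ converges. Convergence of $y$ forces $H_v\to0$, and then $H_u\to(y_\infty-x_\infty)/\Theta_\infty>0$. Hence $x,m\to0$, the last equation of (5) gives $y\to1$, and (8) follows. The same equation shows that $y\equiv1$ requires $\lambda=0$.

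### B. Necessity of the area bound and uniqueness

Consider any black string. By (7) and (8), $\eta/a$ is nonincreasing and positive. Its horizon value is $E_h/2a'(0)$, so $E_h>0$. Since $x_h+y_h\ge2/r_h$, this implies $r_h>r_e$.

From (5) one finds

$$
E''+\Theta E'=(x+y+4m)E-(x-y)^2-4xH_u^2-4yH_v^2-8m\eta^2 .
$$

As $\eta>0$ for $\rho>0$, this excludes a nonpositive interior minimum of $E$. Since $E\to1$, we get $E>0$ everywhere. Now $(V\eta)'=VE$, so $\sigma=V\eta\in[0,\infty)$ is a global radial coordinate.

In this coordinate the problem is convex. (The change of variable was suggested by displacement convexity [19].) Put $x=e^{-s-\psi}$ and $y=e^{-s+\psi}$, let a dot denote $d/d\sigma$, and define

$$
\mathcal L=\frac{\sigma\dot\psi^2}{2\dot s}-\ln\dot s-\ln E-\frac32s,\qquad E=2-e^{-s-\psi}-e^{-s+\psi}-\beta e^{-2s}. \tag{11}
$$

By (6), the momenta are $p_\psi=V(H_u-H_v)$ and $p_s=-V(2H_t+\eta/2)$. Equations (5) give

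$$\dot p_\psi=\frac{y-x}E=\partial_\psi\mathcal L,\qquad \dot p_s=-\frac12-\frac{2(1+m)}E=\partial_s\mathcal L .$$

So every black string solves the Euler-Lagrange equations of (11). On the convex domain $\{\dot s>0,\ E>0\}$, the first two terms of $\mathcal L$ are convex in $(\dot s,\dot\psi)$. The remainder is strictly convex in $(s,\psi)$, because $E$ is strictly concave.

Let $\Delta$ denote the difference between two strings at equal $\sigma$, and set $\Pi=\Delta s\,\Delta p_s+\Delta\psi\,\Delta p_\psi$. The gradient of a convex function is monotone. Hence $\dot\Pi\ge0$, with equality only where $\Delta s=\Delta\psi=0$.

The decay rate in Sec. III gives

$$s,\ \psi=\tfrac12\ln2\sigma+O(\sigma^{-3/4}),\qquad p_\psi=\sigma+O(\sigma^{1/4}),\qquad p_s=-\tfrac52\sigma+O(\sigma^{1/4}),$$

so $\Pi(\infty)=0$. At the horizon $p_\psi=0$ and $s=\ln r_h$. For equal $r_h$ we therefore have $\Pi(0)=0$, and $(s,\psi)$ agree for all $\sigma$. The relations $\eta^2=\sigma E\dot s$, $V=\sigma/\eta$ and $d\rho=d\sigma/VE$ determine the rest of the metric. This proves uniqueness.

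### C. The two ends of the family

As $r_h\to r_e$, the condition $E_h>0$ forces $x_h,y_h\to1/r_e$ and $E_h\to0$. By (7), the function $(\eta/a)\sqrt{y/x}$ has logarithmic derivative $-2H_v^2/\eta\le0$, and it tends to 1 at infinity. Hence $4\pi T\le E_hr_hy_h\to0$, which completes the proof of Theorem 1.

By continuous dependence on the horizon data, the solutions converge in this limit, on bounded intervals of $\rho$, to the AdS₂×T² throat

$$x=y=1/r_e,\qquad m=1-x,\qquad a\propto\sinh(\sqrt{2-x}\,\rho). \tag{12}$$

For large strings put $\epsilon=1/r_h$. By (10), $x$, $m$ and $1-y$ are $O(\epsilon^2)$, uniformly in $\rho$. Equation (7) gives $1\le\Theta\le\sqrt3+1/\rho$, and so $V^{-1}\int_0^\rho V\le\min(\rho,1)$. Then (5) shows that $\Theta H_v$ and $H_v'$ are $O(\epsilon^2)$. It also gives $0\le H_u\le H_t\le\Theta$. Using (4) and (6), we obtain uniform estimates for $H_u$, $H_v$ and the sectional curvatures:

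$$
H_u^2\le\tfrac12+O(\epsilon^2),\qquad H_v,\ \sec_{i3}=O(\epsilon^2),\qquad \sec_{ij}=-\tfrac12+O(\epsilon^2)\quad(i,j\le2). \tag{13}
$$

## V. Dynamical stability

### A. Criterion and results

Write $\xi=(\xi_u,\xi_v,\xi_\chi)=\sqrt\alpha\,(\delta u,\delta v,\delta\chi)$. Perturbations keep the (anti)periodicity of $U$, so $\xi$ is periodic.

Let $\Sigma$ be the slice $t=0$, bounded by the bifurcation torus $B$. Linearized data consist of the variations $\gamma$ and $k$ of the metric and extrinsic curvature, together with $\xi$ and the variation $\xi_n$ of the normal derivative of $U$. We require the data to satisfy the linearized constraints, to be smooth up to $B$, and to lie with their derivatives in $L^2(a\,d\mathrm{vol})$. The last requirement is the normalizable boundary condition. As in [13], the position of $B$ is fixed so that its mean curvature stays zero to first order.

The canonical energy is the quadratic part of mass minus $T$ times entropy. It equals $(\mathcal K+\mathcal W)/2\kappa$. The kinetic part is

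$$\mathcal K=\int_\Sigma a\,\big[|k|^2-(\mathrm{tr}\,k)^2+\text{a positive quadratic form in }\xi_n\big].$$

The potential part $\mathcal W[\gamma,\xi]$ is the quadratic term in the expansion of

$$
-\int_\Sigma a\,\mathcal C-4\pi T\,\mathrm{Area}(B),\qquad \mathcal C=R_\Sigma+2-\alpha\big(|dU|^2+\lambda|{\wedge^2}dU|^2\big), \tag{14}
$$

at fixed $a$. The linear term is a surface term at infinity, which the mass cancels.

Following [13], we call a string *stable* if $\mathcal K+\mathcal W\ge0$ for all such data. We call it *unstable* if the energy takes negative values and the linearized equations have exponentially growing solutions. Define

$$
\alpha_*=2\quad(b_2\text{ even}),\qquad \alpha_*=2-2/b_2^2\quad(b_2\text{ odd}).
$$

**Theorem 2.** *Let $\lambda\ge0$.*

*(a) If $\alpha+\lambda<\alpha_*$, every black string is unstable, with arbitrarily large growth rates.*

*(b) If $\alpha+\lambda>\alpha_*$, all strings with sufficiently large $r_h$ are stable.*

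*(c) All strings with $r_h$ sufficiently close to $r_e$ are unstable if*

$$\alpha<\frac{32(r_e+3)}{(4r_e-3)(2r_e+7)}. \tag{15}$$

**Theorem 3.** *Let $\lambda=0$. There is a number $r_c(\alpha)\ge1$, satisfying*

$$\frac12+\frac3{2\alpha}\le r_c^2\le1+\frac2\alpha, \tag{16}$$

*with the following properties.*

*(a) The string (9) is unstable for $r_h<r_c$.*

*(b) If $b_2=1$ or $\alpha\ge128/9$, it is stable for $r_h\ge r_c$.*

*(c) $r_c=1$ if and only if $\alpha\ge128/9$.*

For $\alpha<16/9$, which includes the physical value $\alpha\sim10^{-39}$, these theorems classify the strings of [3] completely. They are stable exactly when $b_2=1$ and $r_h\ge r_c$.

### B. Unstable perturbations

Consider perturbations that are independent of $\theta$ and odd under the symmetry $(\theta,u,\chi)\to-(\theta,u,\chi)$. They form a closed sector. With $X=\sqrt\alpha\,b_1\theta/2$, they consist of $\xi_u$, $\xi_\chi$ and a Kaluza-Klein vector $\mathcal A$, which enters the metric through $(dX+\mathcal A)^2/x$.

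The one-form $W=d\xi_u-\mathcal A$ is gauge invariant. Expanding (1) with the help of (2) gives

$$
\begin{aligned}
-2\kappa L_2={}&\frac{|dW|^2}{2x}+(1+\beta y)|W_\perp|^2+W_3^2+(1+\beta x+\beta y)|\partial_\perp\xi_\chi|^2\\
&+(1+\beta x)(\partial_3\xi_\chi)^2+4q\sqrt y\,\xi_\chi W_3-4q^2\beta xy\,\xi_\chi^2 .
\end{aligned} \tag{17}
$$

Here $\perp$ refers to the $(t,\rho)$ plane, and $|dW|^2=\frac12(dW)_{\mu\nu}(dW)^{\mu\nu}$. The potential energy $\mathcal U$ is the integral of (17), with weight $a$, over $\Sigma$ for static fields with $W_t=0$.

The kinetic terms are those of a Proca field and a scalar, with positive coefficients. Eliminating $W_t$ by its Gauss law gives $\partial_t^2\Psi=-\mathsf{KU}\Psi$ for $\Psi=(W_\rho,W_\phi,\xi_\chi)$. Here $\mathsf K>0$ and $\mathsf U$ are the differential operators in the kinetic and potential parts of the Hamiltonian.

The operator $\mathsf{KU}$ is real and symmetric on $C_c^\infty$ for the norm defined by $\mathsf K^{-1}$. The squared norm $\|\Psi\|^2$ is the kinetic energy of the velocity $\Psi$, minimized over $W_t$. Every self-adjoint extension has spectrum at or below $\mathcal U[\Psi]/\|\Psi\|^2$. So one test field with $\mathcal U<0$ implies exponential growth, for every self-adjoint boundary condition. This is the argument of [14].

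*Proof of Theorem 2(a).* Take $W=d\xi_u$ with

$$\xi_u=-\omega(\rho)\sin j\phi,\qquad \xi_\chi=\omega(\rho)\cos j\phi,\qquad j=\lfloor b_2/2\rfloor.$$

At large $\rho$ the proper wave number is $p=2jq/b_2$, and $p^2-2qp=-\alpha_*/2\alpha$. When the support of $\omega$ is translated outwards, $\mathcal U$ is asymptotic to a positive multiple of

$$\int e^{\sqrt2\rho}\Big[(1+\beta)\omega'^2-\frac{\alpha_*}{2\alpha}\omega^2\Big]d\rho .$$

For this weight, the infimum of $\int\omega'^2/\int\omega^2$ over compactly supported functions is $1/2$. The integral can therefore be made negative if $\alpha+\lambda<\alpha_*$. The choice $W_t=\xi_u$ shows that $\|\Psi\|^2\le C\int V\omega^2a^{-2}d\rho$. Hence $\mathcal U/\|\Psi\|^2\to-\infty$ under the translation. ∎

*Proof of Theorem 2(c).* Let $W_3$ and $\xi_\chi$ be constant multiples of one compactly supported function $\omega(\rho)$, with $W_\rho=0$. In the throat (12), the infimum of $\int a\omega'^2/\int a\omega^2$ is $(2-x)/4$. Thus $\mathcal U$ takes negative values there if

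$$\Big(1+\frac{2-x}{8x}\Big)\Big(\frac{(1+2\beta x)(2-x)}4-\frac{4\beta x^2}\alpha\Big)<\frac{4x}\alpha .$$

With $\beta x^2=2(1-x)$ and $x=1/r_e$, this is (15). By the convergence in Sec. IV C, the same test field has negative energy for $r_h$ near $r_e$. ∎

### C. Reduction to the Euclidean action

Let $I=-\int[R+2-\alpha(|dU|^2+\lambda|{\wedge^2}dU|^2)]$ be the action on the smooth Euclidean section $\mathbb R^2\times T^2$. Its quadratic part $I_2[h,\xi]$ is gauge invariant and continuous on the Sobolev space $H^1$.

**Lemma.** *A string is stable if $I_2\ge0$ for all static $(h,\xi)\in H^1$ that satisfy*

$$
G_\nu:=\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu\mathrm{tr}\,h-2\langle\xi,\partial_\nu U\rangle=0,\qquad(-\nabla^2+2)\,\mathrm{tr}\,h=2m(h_{22}+h_{33}-h_{00}-h_{11}). \tag{18}
$$

*Proof.* Let $L=-\Delta_\Sigma+1+m$, so that $La=0$. With Dirichlet or Neumann conditions at $B$,

$$\int e^{2c\rho}\nu L\nu=\int|\nabla(e^{c\rho}\nu)|^2+(1+m-c^2)(e^{c\rho}\nu)^2 .$$

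By the Lax-Milgram theorem, $L$ is invertible with the weights $e^{\pm\rho/\sqrt2}$, for which $c^2=1/8$. These weights behave like $a^{\pm1}$ at infinity.

A normal deformation $\nu$ of $\Sigma$ changes $\mathrm{tr}\,k$ by $\pm L\nu$. If $\nu|_B=0$, it leaves $\mathcal K$ unchanged, by the momentum constraint. We can therefore arrange $\mathrm{tr}\,k=0$, and so $\mathcal K\ge0$. The potential part is treated in three steps.

*First step: choice of a lapse.* A static metric has $R=R_\Sigma-2\Delta_\Sigma a/a$. The linearized trace equation

$$\delta\big(R+4-\alpha|dU|^2\big)=0 \tag{19}$$

therefore prescribes $L\,\delta a$ in terms of $(\gamma,\xi)$. Solve it with the Neumann condition $\partial_\rho\delta a=\pi T\gamma_{11}$ on $B$. Then $\delta a/a$ has the same integrability at infinity as the data.

*Second step: displacement of the horizon.* Apply to $(\gamma,\xi,\delta a)$ an infinitesimal spatial diffeomorphism of compact support, with normal component $\zeta=-\delta a/2\pi T$ on $B$. Choose its tangential part so that the new $\gamma_{12}$ and $\gamma_{13}$ vanish on $B$. This preserves (19) and the Neumann condition, and it makes $\delta a|_B=0$.

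Since $\mathcal C$ vanishes to first order, the bulk term of (14) is unchanged at second order. Only the area term changes, because $B$ is displaced by $\zeta$. As $B$ was minimal to first order, the second variation of area gives

$$\mathcal W_{\rm new}=\mathcal W-2\pi T\int_B\big(|\nabla\zeta|^2+\tfrac12E_h\zeta^2\big)\le\mathcal W .$$

Now $h=\gamma+2a\,\delta a\,dt_E^2$ has $h_{00}=h_{11}$ and $h_{12}=h_{13}=0$ on $B$. It creates no conical defect, is Lipschitz on the Euclidean section, and belongs to $H^1$. Equation (19) holds weakly across $B$, which has codimension two.

For static metrics without a conical defect, integrating $\Delta_\Sigma a$ turns $TI$ into (14). The variation of $a$ does not contribute at second order, because $\delta\mathcal C=0$. Therefore $\mathcal W\ge\mathcal W_{\rm new}=TI_2[h,\xi]$.

*Third step: choice of gauge.* A four-dimensional gauge vector $Z$ changes $G$ by $(\nabla^2+\mathrm{Ric}-2P)Z$. By (4) and (10), $2P-\mathrm{Ric}\ge(1-m_h)g>0$. Hence a unique $Z\in H^2$ sets $G=0$. By uniqueness, it preserves staticity. In this gauge, (4) and the harmonicity of $U$ reduce (19) to the second equation of (18). ∎

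### D. A lower bound for the charged BTZ string

Let $\lambda=0$. Then (18) gives $\mathrm{tr}\,h=0$. For $G=0$, the variations of the Einstein and sigma model equations are

$$
\begin{aligned}
\delta(\mathrm{Ric}+g-P)&=-\tfrac12\nabla^2h-\mathring Rh+\tfrac12(Ph+hP)+2\langle\xi,\nabla dU\rangle,\\
-\delta(\nabla^\mu\partial_\mu U)&=J\xi+h^{\mu\nu}\nabla_\mu\partial_\nu U+2\langle\xi,\partial^\nu U\rangle\partial_\nu U .
\end{aligned}
$$

Here $J$ is the Jacobi operator of $U$, and $h\cdot\mathring Rh=\sum_{\mu\ne\nu}\sec_{\mu\nu}(h_{\mu\mu}h_{\nu\nu}-h_{\mu\nu}^2)$. The metric (2) has $\Gamma^\chi_{uv}=-1$ at $\chi=0$. The only independent nonzero components of $\langle\xi,\nabla dU\rangle$ are therefore

$$\langle\xi,\nabla dU\rangle_{12}=-\sqrt x\,H_u\xi_u,\qquad\langle\xi,\nabla dU\rangle_{23}=-q\sqrt x\,\xi_\chi .$$

Pairing the two variations with $h/2$ and $\xi$, we obtain

$$
\begin{aligned}
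I_2=\int\Big[&\tfrac14|\nabla h|^2-\tfrac12h\cdot\mathring Rh+\tfrac12\mathrm{tr}(Ph^2)+|\nabla\xi_u|^2+|\nabla\xi_v|^2+|\nabla\xi_\chi|^2+2x\xi_u^2+2\xi_v^2\\
&+4q\,\xi_\chi\partial_3\xi_u+4q\sqrt x\,\xi_\chi(\partial_2\xi_v-h_{23})-4\sqrt x\,H_uh_{12}\xi_u\Big].
\end{aligned} \tag{20}
$$

Let $D$ be the connection of the leaves $\phi=\text{const}$. Their curvatures are $\sec_{01}=-(1+x)/2$ and $\sec_{02}=\sec_{12}=-(1-x)/2$. Split $h$ into a tensor $\tilde h$ on the leaves, a vector $A_i=h_{i3}$, and $h_{33}$. On each leaf we use Bochner's identity and Koiso's inequality:

$$\int|DA|^2=\int|dA|^2+(\mathrm{div}A)^2-\mathrm{Ric}(A,A),\qquad\int|D\tilde h|^2\ge\int\tilde h\cdot\mathring R\tilde h-\mathrm{tr}(\mathrm{Ric}\,\tilde h^2).$$

The inequality follows by integrating $\frac12|D_k\tilde h_{ij}-D_i\tilde h_{kj}|^2+|\mathrm{div}\,\tilde h|^2\ge0$ by parts. Dropping nonnegative terms, we find

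$$
\begin{aligned}
I_2\ge{}&\int\Big[N+\tfrac12h_{33}^2+|D\xi_u|^2+2x\xi_u^2-4\sqrt x\,H_uh_{12}\xi_u\Big]+\mathcal Z\\
&+\int\Big[\tfrac12|dA|^2+\tfrac12(\mathrm{div}A)^2+|A|^2+|D\xi_v|^2+2\xi_v^2+|D\xi_\chi|^2+4q\sqrt x\,\xi_\chi(\partial_2\xi_v-A_2)\Big],
\end{aligned} \tag{21}
$$

where

$$\mathcal Z=\int(\partial_3\xi_u)^2+(\partial_3\xi_\chi)^2+4q\,\xi_\chi\partial_3\xi_u,$$

$$
\begin{aligned}
4N={}&\tfrac{1+x}2(h_{00}+h_{11})^2+\tfrac{1-x}2\big[(h_{00}+h_{22})^2+(h_{11}+h_{22})^2\big]+2xh_{22}^2\\
&+(1-x)h_{01}^2+(1+2x)(h_{02}^2+h_{12}^2).
\end{aligned}
$$

The form $N$ is positive definite in $\tilde h$ for $0\le x<1$.

For any $\lambda$, expanding $\int(\omega'+H_u\omega)^2\ge0$ and using (5) gives the Hardy inequality

$$\int|D\omega|^2\ge\int(1-x-m-H_u^2)\,\omega^2. \tag{22}$$

Apply it to $\xi_u$ and complete the square in $h_{12}$. The first integral of (21) is then at least

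$$\int\Big[1+x-\frac{1+18x}{1+2x}H_u^2\Big]\xi_u^2\ \ge\ \frac9{32}\int\xi_u^2. \tag{23}$$

The last step is proved in Appendix A.

In the second line of (21), put $W=D\xi_v-A$ and integrate by parts. That line becomes $\mathcal V+\frac12\int(\mathrm{div}A-2\xi_v)^2$, where

$$\mathcal V=\int\tfrac12|dW|^2+|W|^2+|D\xi_\chi|^2+4q\sqrt x\,\xi_\chi W_2 . \tag{24}$$

The wave numbers along the string are $p=2jq/b_2$ with $j\in\mathbb Z$. Minimizing $p^2-2q|p|$, or alternatively completing the square in $\partial_3\xi_\chi$, gives the two bounds

$$\mathcal Z\ge-\frac{\alpha_*}{2\alpha}\int(\xi_u^2+\xi_\chi^2),\qquad\mathcal Z\ge-\frac4\alpha\int\xi_u^2. \tag{25}$$

For $b_2=1$ we have $\alpha_*=0$, and for $\alpha\ge128/9$ we have $4/\alpha\le9/32$. In both cases $I_2\ge\mathcal V$, so the string is stable if $\mathcal V\ge0$ on static fields.

Conversely, exchange the roles of $u$ and $v$ in (17). This shows that (24) is exactly the potential energy of the perturbations that are independent of $\phi$ and odd under its reflection. If $\mathcal V$ takes negative values, the string is therefore unstable, for every $b_2$.

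### E. The critical temperature

To prove Theorem 3 it remains to determine the sign of $\mathcal V$. Write $W=W_1d\rho+w\,dX$, take the dependence $e^{inX}$, and minimize over $W_1$. Let $\ell=\ln(r/r_h)$, and now let $\chi$ denote the radial profile of $\xi_\chi$. The real and imaginary parts each contribute

$$
\mathcal V_n=\int_0^\infty\Big[\frac{f\,w_\ell^2}{2r^2+n^2}+w^2+4q\chi w+f\chi_\ell^2+n^2\chi^2\Big]d\ell,\qquad f=\tfrac12r_h^2(e^{2\ell}-1)-\ell. \tag{26}
$$

Since $f$ vanishes at $\ell=0$, functions in $C_c^\infty(0,\infty)$ are dense among those of finite energy.

At fixed $\ell$, both $f$ and $f/r^2$ increase with $r_h\ge1$. So $\mathcal V_0$ increases with $r_h$. It is nonnegative on a closed half-line, which we define to be $r_h\ge r_c$.

Expanding $\int f(\chi_\ell+2\chi)^2\ge0$ gives

$$\int f\chi_\ell^2\ge2(r_h^2-1)\int\chi^2. \tag{27}$$

Together with $w^2+4q\chi w\ge-4q^2\chi^2$, this proves the upper bound in (16). The trial functions $\chi=e^{-2\ell}$ and $w=-\frac32q\,e^{-2\ell}$ give $\mathcal V_0\le\frac12r_h^2-\frac14-\frac34q^2$, which proves the lower bound.

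Now let $r_h\ge r_c$ and put $\vartheta=2r_h^2/(2r_h^2+n^2)$. Since $(2r^2+n^2)^{-1}\ge\vartheta/2r^2$, inequality (27) gives

$$\mathcal V_n-\vartheta\mathcal V_0\ge(1-\vartheta)\big(4r_h^2-2-4q^2+n^2\big)\int\chi^2 .$$

The right side is nonnegative by the lower bound in (16). Hence $\mathcal V\ge0$ if and only if $r_h\ge r_c$, which proves parts (a) and (b).

For part (c) set $r_h=1$. Then $f$ and $f/r^2$ both behave as $\ell^2$ near $\ell=0$. The sharp constant in $\int\ell^2\omega_\ell^2\ge\frac14\int\omega^2$ is approached by functions supported arbitrarily close to $\ell=0$. So $\mathcal V_0$ takes negative values if $\frac98w^2+4q\chi w+\frac14\chi^2$ is indefinite, that is, if $\alpha<128/9$. Appendix B shows that $\mathcal V_0\ge0$ otherwise. ∎

### F. Large strings with the Skyrme term

*Proof of Theorem 2(b).* Fix $\alpha$, $\lambda$ and $b_2$, and let $Y=(h,\xi)$ satisfy (18). All constants below are positive and independent of $\epsilon=1/r_h$. By (18), $\|\mathrm{tr}\,h\|_{H^1}\le C\epsilon^2\|h\|_{L^2}$.

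By Sec. IV C, the quantities $\sqrt x$, $m$, $1-y$ and $H_v$ are uniformly $O(\epsilon)$, and the curvatures obey (13). Hence the Einstein-sigma model part of $I_2$ equals (20) at $x=0$, up to an error bounded by $C\epsilon\|Y\|_{H^1}^2$. The leaves $\phi=\text{const}$ are totally geodesic, so (21) and (25) hold with errors of the same size.

The Skyrme density is algebraic in $g$, $\chi$ and the first derivatives of $u,v,\chi$. At $x=0$, $y=1$ its quadratic part is $\beta(|D\xi_u|^2+|D\xi_\chi|^2)$, and the error is again of the same size.

By (13), the weight in (22) is at least $\frac12-O(\epsilon^2)$. Collecting these facts,

$$
I_2\ge\int\Big[N|_{x=0}+\tfrac12h_{33}^2+|A|^2+2\xi_v^2+\frac{\alpha+\lambda-\alpha_*}{2\alpha}(\xi_u^2+\xi_\chi^2)\Big]-C\epsilon\|Y\|_{H^1}^2 .
$$

If $\alpha+\lambda>\alpha_*$, the integral is at least $c\|Y\|_{L^2}^2$. For small $\epsilon$, formula (20) also gives $I_2\ge c'\|Y\|_{H^1}^2-C'\|Y\|_{L^2}^2$. A convex combination of the two estimates yields $I_2\ge(c''-C\epsilon)\|Y\|^2_{H^1}$. This is nonnegative for large $r_h$, and the Lemma gives stability. ∎

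## VI. Summary and perspectives

The charged BTZ string of [3] is the $\lambda=0$ member of a family that exists for every Skyrme coupling. Within the ansatz, the horizon area determines the solution. For $\lambda>0$ the strings are warped, and we have not found them in closed form.

The heat capacity does not decide their stability. It is positive for all the strings (9). Yet those with $b_2\ge2$ are unstable at weak coupling, because the pion field can slide off the geodesic of $SU(2)$ that it traces along the string. The Skyrme term opposes this, and large strings become stable once $\kappa K+\lambda|\Lambda|$ exceeds $\alpha_*$.

A second instability mixes the third pion with a shear of the horizon. For $\lambda=0$ it occurs exactly when $\kappa K<128/9$ and $R_+<R_c$, where by (16)

$$\frac{b_1^2(3+\kappa K)}{8|\Lambda|}\le R_c^2\le\frac{b_1^2(2+\kappa K)}{4|\Lambda|}.$$

Our stability statements are linear and concern the sign of the canonical energy. They do not give decay rates. The borderline $\alpha+\lambda=\alpha_*$ remains open. So do strings of intermediate size when $\lambda>0$ and $\alpha+\lambda>\alpha_*$, or when $\lambda=0$, $b_2\ge2$ and $\alpha_*<\alpha<128/9$. It would also be interesting to find the end point of the shear instability, since a radial profile for $\chi$ carries baryon density.

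## Appendix

### A. Proof of inequality (23)

At fixed $r$, the function $f$ in (9) decreases with $r_h\ge1$. Therefore $2H_u^2=2f/r^2\le\Gamma(x):=1-x+x\ln x$. It suffices to show that

$$(23+32x)(1+2x)-16(1+18x)\Gamma(x)\ge0\qquad(0<x\le1).$$

For $x\le1/4$, the tangent bound $\ln x\le8x-1-\ln8\le8x-3$ gives $\Gamma\le1-4x+8x^2$. The left side is then at least

$$7-146x+1088x^2-2304x^3=(1-10x)^2(6-23x)+(1-3x)+4x^2(7-x)>0 .$$

For $x\ge1/4$ we have $\Gamma\le\Gamma(1/4)<7/16$. The left side then exceeds $16(1-3x+4x^2)>0$.

### B. The extremal radial form

Let $r_h=1$, so that $f=e^\ell\sinh\ell-\ell$. For $F=f$ and for $F=fe^{-2\ell}$, expanding $\int(\sqrt F\,\omega_\ell+\omega/2)^2\ge0$ gives

$$\int F\omega_\ell^2\ge\frac14\int\big(2(\sqrt F)_\ell-1\big)\omega^2 .$$

We have $f\le e^\ell\sinh^2\ell$. Indeed, both series start at order $\ell^2$, and their coefficients of $\ell^n/n!$ satisfy $2^{n-1}\le(3^n-2+(-1)^n)/4$ for $n\ge2$. Using also $\sinh\ell\le\ell e^\ell$, we get

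$$(\sqrt f)_\ell=\frac{e^\ell\sinh\ell}{\sqrt f}\ge e^{\ell/2}\ge1+\frac\ell2,\qquad(e^{-\ell}\sqrt f)_\ell=\frac{\ell e^{-\ell}}{\sqrt f}\ge e^{-5\ell/2}\ge\max\Big(0,1-\frac{5\ell}2\Big).$$

Hence

$$\mathcal V_0\ge\int\Big[\frac{\max(7,\,9-5\ell)}8\,w^2+4q\chi w+\frac{1+\ell}4\chi^2\Big]d\ell .$$

Now $(1+\ell)(9-5\ell)\ge9$ for $\ell\le4/5$, and $7(1+\ell)\ge9$ for $\ell\ge2/7$. The product of the diagonal coefficients is thus at least $9/32$. The integrand is nonnegative when $4q^2\le9/32$, that is, when $\alpha\ge128/9$.

## References

1. T. H. R. Skyrme, Proc. R. Soc. A **260**, 127 (1961).
2. H. Luckock and I. Moss, Phys. Lett. B **176**, 341 (1986); S. Droz, M. Heusler and N. Straumann, Phys. Lett. B **268**, 371 (1991).
3. M. Astorino, F. Canfora, M. Lagos and A. Vera, arXiv:1805.12252.
4. M. Astorino, F. Canfora, A. Giacomini and M. Ortaggio, arXiv:1711.08100.
5. R. Gregory and R. Laflamme, Phys. Rev. Lett. **70**, 2837 (1993).
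6. A. Giacomini and M. Ortaggio, arXiv:1907.02563.
7. C. Henríquez-Báez, M. Lagos and A. Vera, arXiv:2208.14239.
8. *Exact flavored black p-branes and self-gravitating instantons from toroidal black holes with Skyrme hair*, arXiv:2303.17442; *Exact charged and rotating toroidal black hole in the Einstein SU(N)-Skyrme model*, arXiv:2412.12343; C. Henríquez-Báez, P. Medina, P. Rodríguez and A. Vera, arXiv:2610.13566.
9. F. Canfora, A. Gomberoff, C. Henríquez-Báez and A. Vera, arXiv:2601.22914; F. Canfora, N. Grandi, C. Henríquez-Báez and J. Oliva, arXiv:2603.04611.
10. A. Cisterna and J. Oliva, arXiv:1708.02916.
11. A. Cisterna, C. Henríquez-Báez and J. Oliva, arXiv:1909.05404; A. Dhumuntarao and R. Mahbub, arXiv:2110.08334.
12. J. F. Rodríguez-Ruiz and L. M. Becerra, arXiv:2612.41144.
13. S. Hollands and R. M. Wald, Commun. Math. Phys. **321**, 629 (2013), arXiv:1201.0463.
14. K. Prabhu and R. M. Wald, arXiv:1501.02522.
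15. N. Koiso, Osaka J. Math. **15**, 419 (1978).
16. H. S. Reall, Phys. Rev. D **64**, 044005 (2001).
17. P. Breitenlohner and D. Z. Freedman, Ann. Phys. **144**, 249 (1982).
18. S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, JHEP **12** (2008) 015.
19. R. J. McCann, Adv. Math. **128**, 153 (1997).
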